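\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\sem}{sem}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\win}{win}

\title{Nearly Tight Length Bounds for Tree-Like\\
Semantic Proof Systems with Bounded Line Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
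We prove nearly matching upper and lower bounds on the worst-case length of
tree-like semantic refutations whose lines come from a freely chosen set of
$2^s$ Boolean functions. For $n$-variate $\ell$-CNF formulas, every constant
$\ell\ge3$ and every $n\le s\le n^\ell$, the logarithm of this length is
$(n^\ell/s)^{1/(\ell-1)}$ up to polylogarithmic factors. For unbounded width
and every $n\le s\le 2^{cn}$, where $c>0$ is a constant, we give an explicit
family of formulas with $s^{1+\eps}$ clauses, almost all of which require
length $2^{\Omega(\eps n)}$. This is one point of a trade-off that extends to
formulas with only $s\cdot\operatorname{polylog}s$ clauses. The earlier lower
bounds, due to de~Rezende, Engstr\"om, Ghannane and Risse, were at most
quasi-polynomial. The results apply in particular to semantic tree-like Frege
with bounded line size.
\end{abstract}

\section{Introduction}

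The program of Cook and Reckhow~\cite{CR79} asks for length lower bounds in
increasingly strong proof systems. Most known arguments depend on what a proof
line looks like: a clause, a linear inequality, a shallow circuit. De~Rezende,
Engstr\"om, Ghannane and Risse~\cite{dREGR26} showed that for tree-like proofs
it is enough to know \emph{how many} possible lines there are. If a line is
specified by noticeably fewer bits than the formula, then random clique
formulas have no short tree-like refutations, whatever the lines mean and
whichever sound binary rules are used.

Their bounds are at most quasi-polynomial in the size of the formula, while
brute force takes $2^{O(n)}$ steps on $n$ variables. This leaves open how
strong these systems really are. We answer the question up to lower-order
factors in the exponent. The lower bounds hold for every set of lines of a
given cardinality, and they are almost attained when the lines are small CNF
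formulas.

\subsection{Semantic Proof Systems}

We use the framework of~\cite{dREGR26}. A line is a Boolean function,
identified with the set of assignments that it rules out. For a set $\calF$ of
lines, the system $\sem(\calF)$ starts from the falsifying sets of the clauses
and may infer any member of $\calF$ that is covered by two earlier lines. A
refutation ends when all assignments are ruled out. If $|\calF|\le2^s$, we
think of $s$ as the line size in bits.

Any one formula is easy for a suitable $\calF$, so lower bounds concern
families of formulas. Call a family $\calA$ of unsatisfiable $n$-variate CNF
formulas \emph{$(s,L)$-hard} if, for \emph{every} $\calF$ with
$|\calF|\le2^s$, all but a $2^{-s}$ fraction of the formulas in $\calA$ have no
tree-like $\sem(\calF)$ refutation of length less than $L$. We always assume
$s\ge n$, which is enough to carry out brute force.

\subsection{Bounds for Tree-Like Semantic Proof Systems}

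Our first result gives the exact exponent for each constant width.

\begin{theorem}\label{thm:width}
Fix $\ell\ge3$. Let $n$ be large enough, let $n\le s\le n^\ell$, and put
$\Lambda=(n^\ell/s)^{1/(\ell-1)}$.
\begin{enumerate}
\item There is an explicit family of $n$-variate $\ell$-CNF formulas that is
$\bigl(s,2^{\Omega(\Lambda/\log^2n)}\bigr)$-hard.
\item There is a set $\calF$ with $|\calF|\le2^s$ such that every
unsatisfiable $n$-variate $\ell$-CNF formula has a tree-like $\sem(\calF)$
refutation of length $2^{O(\Lambda\log^2n)}$.
\end{enumerate}
\end{theorem}

Thus for $s=n^{\ell-\eps}$ the worst-case length is
$\exp\bigl(n^{\eps/(\ell-1)\pm o(1)}\bigr)$, and it is still superpolynomial
for $s=n^\ell/\log^{3\ell}n$. In~\cite{dREGR26} the lower bound is
$n^{\Omega(\log n)}$. It is proved for $s\le n^{\ell-\eps}$ when $\ell\ge4$ is
even, and for $s\le n^{2-\eps}$ when $\ell=3$.

The second result drops the restriction on width and bounds the number of
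clauses instead.

\begin{theorem}\label{thm:size}
There is a constant $0<c<1$ such that the following holds for large enough
$n$. Let $n\le s\le m\le2^{cn}$ with $m/s\ge\log^3m$, and put
\[
\tau=\frac{\log(m/s)}{\log(m/n)}.
\]
\begin{enumerate}
\item There is an explicit family of $n$-variate CNF formulas, with at most
$m$ clauses of width $O(\log m)$, that is
$\bigl(s,2^{\Omega(\tau n)}\bigr)$-hard.
\item There is a set $\calF$ with $|\calF|\le2^s$ such that every
unsatisfiable $n$-variate CNF formula with at most $m$ clauses has a tree-like
$\sem(\calF)$ refutation of length $s\cdot2^{O(\tau n(\log\log m)^2)}$.
\end{enumerate}
\end{theorem}

The case $m=s^{1+\eps}$ is treated in~\cite{dREGR26} for
$n^{2-\eps}\le s\le2^{n^{1-\eps}}$. For fixed $0<\eps\le1$ we obtain length
$2^{\Omega(\eps n)}$, which is optimal up to the constant in the exponent. This
is superpolynomial in $m$ on the entire range $n\le s\le2^{o(n)}$. For
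$s=2^{\Omega(n)}$ brute force is polynomial in $m$.

The argument of~\cite{dREGR26} turns a refutation of length $L$ into a decision
tree of depth $O(\log L)$ with queries from $\calF$. Depth lower bounds cannot
give Theorem~\ref{thm:size}. If a query can hold a $1/K$ fraction of the
clauses, then $O(K+\log m)$ queries find a falsified one. Theorem~\ref{thm:size}
gives length $2^{\Omega(n/\log m)}$ even when $K$ is polylogarithmic in $m$.

Like~\cite{dREGR26}, we use a \emph{pseudo-measure}, a method of de~Rezende,
Potechin and Risse~\cite{dRPR23}, together with a union bound over lines. The
difference is that we show the measure to be almost non-negative on every fixed
bounded non-negative function. We can then examine each inference separately,
and the union bound runs over triples of lines only.

For non-negativity we approximate a density by a sum of non-negative juntas.
This is the strategy of Chan, Lee, Raghavendra and Steurer~\cite{CLRS16},
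G\"o\"os, Lovett, Meka, Watson and Zuckerman~\cite{GLMWZ16}, and Kothari, Meka
and Raghavendra~\cite{KMR17}. Their gadgets grow with the number of
coordinates, which we cannot afford. We use instead a decomposition that
satisfies a weighted Bessel inequality (Lemma~\ref{lem:decomp}) and works for
gadgets of constant size.

The hard formulas are Tseitin contradictions in which each edge value is masked
by an entry of a random table, as in the pattern matrices of
Sherstov~\cite{She11}. If the three masks at a vertex had unrelated addresses,
the number of clauses would be cubic in the size of a table. We let them share
almost all of their address. Along an edge, the address of one endpoint is
turned into that of the other a few bits at a time. Each constraint is then
barely larger than the tables it reads.

\subsection{Bounds for Tree-Like Frege and Threshold Proof Systems}

Semantic Frege with line size $s$ operates over De~Morgan formulas with at most
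$s$ leaves. The system $\Th(d)$ operates over polynomial inequalities of degree
at most $d$.

\begin{corollary}\label{cor:concrete}
There is a constant $c'>0$ such that the following holds for large enough $n$.
\begin{enumerate}
\item For fixed $0<\eps\le1$ and $n\le s\le2^{c'n}$ there is an explicit family
of unsatisfiable $n$-variate CNF formulas with at most $s^{1+\eps}$ clauses,
almost all of which require length $2^{\Omega(\eps n)}$ in tree-like semantic
Frege with line size $s$.
\item For fixed $\ell\ge3$ and $0<\eps\le\ell-1$, the worst-case length for
$n$-variate $\ell$-CNF formulas in tree-like semantic Frege with line size
$n^{\ell-\eps}$ is $\exp\bigl(n^{\eps/(\ell-1)\pm o(1)}\bigr)$.
\item For $1\le d\le c'n$ there is an explicit family of unsatisfiable
$n$-variate CNF formulas with $\binom nd^{O(1)}$ clauses, almost all of which
require length $2^{\Omega(n)}$ in tree-like $\Th(d)$.
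\end{enumerate}
\end{corollary}

The last bound is superpolynomial for all $d=o(n)$. Multiparty communication
complexity reaches logarithmic degree~\cite{BPS07,GP18}, and~\cite{dREGR26}
reaches degree $n^{1-\eps}$. In a different direction, exponential
\emph{dag-like} bounds were recently proved for resolution over
parities~\cite{Bra26} and over constant-degree polynomials~\cite{Pan26}. Those
proofs use the algebraic form of the lines, and the results are incomparable
with ours.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and defines the formulas.
Section~\ref{sec:main} states the main theorem and deduces the lower bounds
above from it. The main theorem is proved in Section~\ref{sec:lower} and the
upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} lists what
remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $[k]=\{1,\dots,k\}$. Expectations
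are over uniform distributions unless another distribution is named.

\subsection{Graph Theory}

For a set $U$ of vertices, $\partial U$ is the set of edges with exactly one
endpoint in $U$. Alon~\cite{Alo21} constructs, for every large enough even $N$,
an explicit $3$-regular graph on $N$ vertices with second eigenvalue at most
$2.9$. By the standard spectral bound on edge expansion it satisfies
\begin{equation}\label{eq:expansion}
|\partial U|\ge|U|/20\qquad\text{whenever }|U|\le N/2.
\end{equation}
Throughout, $G=(V,E)$ is such a graph, so $|E|=3N/2$. We orient its edges
arbitrarily and fix charges $b_v\in\bits$ with $\sum_v b_v$ odd.

\subsection{Proof Complexity}

A clause is a set of literals over distinct variables, and its width is its
cardinality. An $\ell$-CNF formula has clauses of width at most $\ell$. An
$n$-variate formula need not mention all $n$ variables. For a clause $C$, let
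$\bar C\colon\bits^n\to\bits$ indicate the assignments that falsify $C$.

\begin{definition}[\cite{dREGR26}]
Let $\calF$ be a set of $n$-variate Boolean functions. A \emph{$\sem(\calF)$
refutation} of $A$ of length $L$ is a sequence of lines $f_1,\dots,f_L$ with
$f_L\equiv1$. Each line is either an \emph{axiom} $\bar C$ with $C\in A$, or is
\emph{inferred}: it belongs to $\calF$ and is pointwise at most the sum of one
or two earlier lines, its \emph{premises}. The refutation is \emph{tree-like}
if each member of the sequence is a premise at most once.
\end{definition}

A \emph{$d$-junta} is a real function that depends on at most $d$ coordinates.

\subsection{Masked Tseitin Formulas}

Let $r,h\ge2$ be integers. Put $\Delta=2^h$ and $\Gamma=\bits^{r+1}$, and
identify $[\Delta]$ with $\bits^h$. The Boolean variables are the bits of
\begin{itemize}
\item an address $x_v=(x_{v,1},\dots,x_{v,r})\in[\Delta]^r$ for each $v\in V$;
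\item an index $a_e\in[\Delta]$ and a string
$t_e=(t_{e,0},\dots,t_{e,r})\in\Gamma$ for each $e\in E$.
\end{itemize}
For an edge $e$ from $u$ to $v$ and $0\le j\le r$, define the \emph{window}
\[
\win_{e,j}(x)=(x_{v,1},\dots,x_{v,j},x_{u,j+1},\dots,x_{u,r})\in[\Delta]^r.
\]
The first window is $x_u$ and the last is $x_v$. A \emph{key} $y$ consists of
tables $y_{e,j}\colon[\Delta]\times[\Delta]^r\to\bits$, one for each $e$ and
$j$. We abbreviate
\[
z_{e,j}=t_{e,j}\oplus y_{e,j}\bigl(a_e,\win_{e,j}(x)\bigr).
\]
For a fixed key $y$, the system $\Phi_y$ has the following constraints on
$(x,a,t)$:
\begin{align*}
&z_{e,j-1}=z_{e,j}&&\forall\,e\in E,\ j\in[r],\tag{edge constraint}\\
&\bigoplus_{e\text{ leaves }v}z_{e,0}\ \oplus
 \bigoplus_{e\text{ enters }v}z_{e,r}=b_v&&\forall\,v\in V.
 \tag{vertex constraint}
\end{align*}
Their sum modulo $2$ is $0=1$, so $\Phi_y$ is unsatisfiable for every $y$.

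The \emph{scope} of an edge constraint consists of $a_e$, the $r+1$ address
blocks $x_{v,1},\dots,x_{v,j}$, $x_{u,j},\dots,x_{u,r}$, and two bits of $t$.
The scope of a vertex constraint consists of $x_v$, three indices, and three
bits of $t$. So there are at most $4Nrh$ variables and at most $2Nr$
constraints, and each scope has at most $\kappa=(r+3)h+3$ variables.

\begin{definition}[Encoding]\label{def:encoding}
An \emph{$n$-variate encoding} consists of an unsatisfiable $n$-variate CNF
formula $A_y$ for each key $y$, and a map $\iota$ from triples $(x,a,t)$ to
$\bits^n$ that does not depend on $y$. For every $C\in A_y$ there must be a
constraint of $\Phi_y$ such that $\bar C\circ\iota$ depends only on its scope
and vanishes whenever the constraint holds.
\end{definition}

We use two encodings. Either can be padded with unused variables, which $\iota$
sets to $0$.

\paragraph{Direct Encoding.}
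For every constraint and every assignment to its scope that violates it, take
the clause forbidding that assignment. The map $\iota$ is the identity. There
are at most $2Nr\cdot2^\kappa=16Nr\Delta^{r+3}$ clauses, of width at most
$\kappa$.

\paragraph{Width-$\ell$ Encoding.}
Let $3\le\ell\le h$. Split the scope of each constraint into $\ell$ non-empty
parts of size at most $\lceil\kappa/\ell\rceil$. For each part
$(\xi_1,\dots,\xi_k)$ and each binary string $\beta$ of length $i\in[k]$,
introduce a new variable $q_\beta$. The map $\iota$ sets $q_\beta=1$ if and only
if $(\xi_1,\dots,\xi_i)=\beta$. Add the clauses
\[
(\xi_1=\theta)\to q_\theta
\qquad\text{and}\qquad
q_\beta\wedge(\xi_{i+1}=\theta)\to q_{\beta\theta}
\qquad(\theta\in\bits,\ 1\le i<k).
\]
For each violating assignment, with values $\beta^1,\dots,\beta^\ell$ on the
parts, add the clause $\neg q_{\beta^1}\vee\dots\vee\neg q_{\beta^\ell}$, where
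each variable is taken from the respective part. The implications force the
variables naming the actual values to be true, so the formula is unsatisfiable.
It has width $\ell$ and at most $4Nrh+8\ell Nr\,2^{\kappa/\ell}$ variables.

\medskip
In both encodings $A_y$ is computable from $y$ in polynomial time. Moreover
$A_y$ determines, and is determined by, the truth tables of the constraints.
These are affine functions of $y$ over $\mathbb F_2$. A uniform key therefore
gives a uniform member of the family $\{A_y\}$.

\section{The Main Theorem and Its Consequences}\label{sec:main}

All our lower bounds are instances of the following statement.

\begin{theorem}\label{thm:main}
There are constants $c_0>0$, $h_0\ge2$ and $N_0$ such that the following holds
for every even $N\ge N_0$, all $h\ge h_0$ and $r\ge2$, and every $n$-variate
encoding. Suppose that $s\ge n\ge2$ and
\begin{equation}\label{eq:budget}
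7(r+1)s\le N\Delta^{r-2}.
\end{equation}
If $|\calF|\le2^s$, then with probability at least $1-2^{-s}$ over a uniform key
$y$, every tree-like $\sem(\calF)$ refutation of $A_y$ has length at least
$2^{c_0hN}$.
\end{theorem}

The proof is in Section~\ref{sec:lower}. To apply the theorem we first choose
$h$ and $N\le s$, and then let $r\ge2$ be the least integer satisfying
\eqref{eq:budget}. The value $r=2$ fails, so minimality gives the first
inequality below. The second follows from the first and $r\le\Delta^{r/2}$:
\begin{equation}\label{eq:r}
N\Delta^{r-3}<7rs,\qquad\qquad\Delta^{r/2}\le7\Delta^3s/N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:width}(1)]
Let $h=\max\{h_0,\ell\}$ and $N=2\lfloor c_1\Lambda/\log^2n\rfloor$ for a small
constant $c_1=c_1(\ell)>0$. Note that $N\le\Lambda\le n\le s$. If $N<N_0$, then
$\Lambda/\log^2n=O(1)$, and a pair of contradictory unit clauses meets the
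claimed bound for a small enough implied constant.

Otherwise take the width-$\ell$ encoding. By \eqref{eq:r} we have $r=O(\log n)$
and $\Delta^r=O(s\log n/N)$. The number of variables is therefore
\[
O\bigl(Nr\Delta^{r/\ell}\bigr)
=O\Bigl(\bigl(N^{\ell-1}s\log^{\ell+1}n\bigr)^{1/\ell}\Bigr)
=O\Bigl(c_1^{1-1/\ell}\,n\,(\log n)^{(3-\ell)/\ell}\Bigr),
\]
with implied constants that depend only on $\ell$. This is at most $n$ when
$c_1$ is small. Theorem~\ref{thm:main} gives length $2^{\Omega(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(1)]
Write $K=m/s$ and $D=m/n$, so that $D\ge K\ge\log^3m$. Let
\[
h=\Bigl\lfloor\frac{\log K}{18}\Bigr\rfloor
\qquad\text{and}\qquad
N=2\Bigl\lfloor\frac{n}{16\log D}\Bigr\rfloor.
\]
For large $n$ we have $h\ge\max\{h_0,22\}$. For small $c$ we have $N\ge N_0$ and
$N\ge n/(16\log D)$. Since $\Delta^6\le K^{1/3}$ and $\log D\le K^{1/3}$,
inequality \eqref{eq:r} gives
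\[
\Delta^{r/2}\le112\,\Delta^3\,\frac DK\,\log D\le\frac{112\,D}{\sqrt K}\le D.
\]
Hence $rh\le2\log D$. The direct encoding thus has at most $4Nrh\le n$ variables
and width $O(\log m)$. By \eqref{eq:r} its number of clauses is at most
\[
16Nr\Delta^{r+3}\le112\,r^2\Delta^6s
\le\frac{448}{h^2}\,(\log D)^2K^{1/3}s\le Ks=m.
\]
Finally, $hN=\Omega(n\log K/\log D)=\Omega(\tau n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:concrete}]
There are at most $2^{s'}$ formulas with at most $s$ leaves, where
$s'=O(s\log n)$. For the first item apply Theorem~\ref{thm:size}(1) with $s'$
and $m=s^{1+\eps}$. For large $n$ we have $m/s'\ge s^{\eps/2}\ge\log^3m$, and so
$\tau\ge\eps/4$.

The lower bound in the second item is Theorem~\ref{thm:width}(1), applied with
$s'$. The upper bound is Theorem~\ref{thm:width}(2), since the lines used in
Section~\ref{sec:upper} are CNF formulas with at most $s$ literals.

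For the third item let $R=\sum_{i\le d}\binom ni$. Threshold functions of degree
at most $d$ have VC-dimension at most $R$. By the Sauer--Shelah
lemma~\cite{Sau72,She72} there are at most $(2^n+1)^R\le2^{(n+1)R}$ of them.
Apply Theorem~\ref{thm:size}(1) with $s=(n+1)R$ and $m=s^2$. Then $\tau\ge1/2$,
and $m\le2^{cn}$ if $c'$ is small.
\end{proof}

\section{Length Lower Bounds on Tree-Like Semantic Refutations}\label{sec:lower}

For each key $y$ we define a linear functional $\mu_y$ with value $1$ on the
constant $1$ and value $0$ on every axiom. The \emph{slack} of an inference is
the sum of its premises minus its conclusion, a non-negative function. In a
tree-like refutation the measures of the slacks add up to $-1$. We show that for
almost all keys no slack has measure below $-2^{-\Omega(hN)}$, so there must be
many inferences.

\paragraph{Organization.}
Section~\ref{sec:measure} defines $\mu_y$ and reduces Theorem~\ref{thm:main} to
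a non-negativity statement. Section~\ref{sec:decomp} proves the decomposition
lemma, and Section~\ref{sec:nonneg} uses it to prove that statement. Throughout
we put $d=\lfloor N/80\rfloor$ and take $N$ large enough that $d\ge3$.

\subsection{The Pseudo-Measure and Proof of the Main Theorem}\label{sec:measure}

We start from the pseudo-distribution for parity constraints of
Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08}, and include the short
proof.

\begin{lemma}\label{lem:tseitin}
There is a function $p\colon\bits^E\to[-2^N,2^N]$ such that
\begin{enumerate}
\item $\Ex[p]=1$;
\item $\Ex[pg]\ge0$ for every non-negative $d$-junta $g$;
\item $\Ex[pg]=0$ if $g(z)$ depends only on the edges at one vertex $v$ and
vanishes whenever $\bigoplus_{e\ni v}z_e=b_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\subseteq V$ let $\chi_U(z)=\prod_{v\in U}(-1)^{b_v+\sum_{e\ni v}z_e}$. Up
to sign, this is the parity character of $\partial U$. Put
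$p=\sum_{|U|\le N/4}\chi_U$. For $J\subseteq E$ we then have
\[
\Ex[p\mid z_J]=\sum_{U\in\calU_J}\chi_U(z),
\qquad\text{where }\calU_J=\{U:|U|\le N/4,\ \partial U\subseteq J\}.
\]
Suppose that $|J|\le d$. The symmetric difference of two members of $\calU_J$
has size at most $N/2$ and has its boundary inside $J$. By \eqref{eq:expansion}
its size is at most $20d\le N/4$. So $\calU_J$ is a group, and
$U\mapsto\chi_U(z)$ is a character of this group. The sum equals $|\calU_J|$ if
the character is trivial and $0$ otherwise. This proves the second item.

The first item follows from $\calU_\emptyset=\{\emptyset\}$. For the third, take
$J=\partial\{v\}$. Then $\{v\}\in\calU_J$, so the sum is $0$ whenever the parity
at $v$ is violated.
\end{proof}

Let $y(x,a)\in\Gamma^E$ be the array of masks, with entries
$y_{e,j}(a_e,\win_{e,j}(x))$. For $t\in\Gamma^E$ and $z\in\bits^E$, let
$t\oplus z$ be obtained from $t$ by complementing the whole string $t_e$ for
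every $e$ with $z_e=1$. For a real function $g$ of $(x,a,t)$, define
\begin{equation}\label{eq:mu}
\mu_y(g)=\Ex_{x,a,z}\Bigl[p(z)\,g\bigl(x,a,\,y(x,a)\oplus z\bigr)\Bigr].
\end{equation}

\begin{lemma}\label{lem:axioms}
For every key $y$ we have $\mu_y(1)=1$, and $\mu_y(\bar C\circ\iota)=0$ for all
$C\in A_y$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:tseitin}(1). At the point
$(x,a,y(x,a)\oplus z)$ we have $z_{e,j}=z_e$ for all $e$ and $j$, so every edge
constraint holds. If Definition~\ref{def:encoding} associates $C$ with an edge
constraint, the integrand in \eqref{eq:mu} is therefore zero. If it associates
$C$ with a vertex constraint, fix $x$ and $a$ and apply
Lemma~\ref{lem:tseitin}(3).
\end{proof}

The main property of $\mu_y$ is the following. It assumes no structure of $g$.

\begin{theorem}\label{thm:nonneg}
Assume \eqref{eq:budget} and let $\eta=2^{7N}\Delta^{-d/10}$. For every fixed
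function $g$ of $(x,a,t)$ with values in $[0,2]$,
\[
\Pr_y\bigl[\mu_y(g)<-\eta\bigr]<2^{-7s}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every slack has the form $f'+f''-f$, where each of the three functions is a
member of $\calF$, the function $\bar C$ of some clause, or zero. There are at
most $(2^s+3^n+1)^3\le2^{6s}$ functions of this form, and their list does not
depend on $y$. Apply Theorem~\ref{thm:nonneg} to $g\circ\iota$ for each
non-negative $g$ in the list. With probability at least $1-2^{-s}$, all of them
satisfy $\mu_y(g\circ\iota)\ge-\eta$.

Fix such a key and a tree-like refutation of $A_y$ of length $L$. Keep only the
tree of lines leading to the last one. In the sum of all its slacks, each
inferred line other than the last appears once with each sign. Thus
\[
\sum_{\text{slacks }g}g=\sum_{\text{leaves }\bar C}\bar C-1.
\]
Compose with $\iota$ and apply $\mu_y$. The left side is at least $-\eta L$, and
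the right side is $-1$ by Lemma~\ref{lem:axioms}. Since $d\ge N/160$, we get
\[
L\ge1/\eta\ge2^{N(h/1600-7)}\ge2^{hN/3200},
\]
provided that $h_0$ is large enough.
\end{proof}

\subsection{A Decomposition into Non-Negative Juntas}\label{sec:decomp}

Let $E'$ be a finite set, and let $Y=(Y_e)_{e\in E'}$ consist of independent
uniform maps $Y_e\colon[\Delta]\to\Gamma$. For a real function $f$ of $Y$, and
for $a\in[\Delta]^{E'}$ and $t\in\Gamma^{E'}$, put
\[
f^\downarrow(a,t)=\Ex\bigl[f(Y)\bigm|Y_e(a_e)=t_e\text{ for all }e\in E'\bigr].
\]
Say that a function of $(a,t)$ \emph{ignores} $e$ if it is unchanged when $t_e$
is replaced by its complement $\bar t_e$. It may still depend on $a_e$ and on
the pair $\{t_e,\bar t_e\}$.

\begin{lemma}\label{lem:decomp}
Let $\Delta\ge3$ and $f\ge0$. There are functions $f_J\ge0$ of $(a,t)$, for
$J\subseteq E'$, such that $f^\downarrow=\sum_Jf_J$, each $f_J$ ignores every
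$e\notin J$, and
\[
\sum_{J\subseteq E'}(\Delta/3)^{|J|}\,\Ex\bigl[f_J^2\bigr]\le\Ex\bigl[f^2\bigr].
\]
\end{lemma}

\begin{proof}
The case $E'=\emptyset$ is trivial. Suppose next that $|E'|=1$, so that $Y$ is a
single map. Write $f^\downarrow(a,t)=\Ex[f]+g_a(t)$ and
$\nu=\Ex_{a,t}[g_a(t)^2]$. The function $g_a(Y(a))$ is the orthogonal projection
of $f$ onto the mean-zero functions of $Y(a)$. These $\Delta$ subspaces are
orthogonal to each other and to the constants. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\Ex[f]^2+\Delta\nu\le\Ex[f^2].
\end{equation}
Define the non-negative functions
\[
f^0(a,t)=\min\bigl\{f^\downarrow(a,t),f^\downarrow(a,\bar t)\bigr\}
\qquad\text{and}\qquad f^1=f^\downarrow-f^0.
\]
The first is invariant under complementing $t$, and
$\Ex[(f^0)^2]\le\Ex[(f^\downarrow)^2]=\Ex[f]^2+\nu$. The second is the positive
part of $g_a(t)-g_a(\bar t)$. This difference changes sign when $t$ is
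complemented, so
\[
\Ex[(f^1)^2]=\tfrac12\Ex\bigl[(g_a(t)-g_a(\bar t))^2\bigr]\le2\nu.
\]
As $1+2\Delta/3\le\Delta$, inequality \eqref{eq:bessel} yields
\begin{equation}\label{eq:onestep}
\Ex[(f^0)^2]+(\Delta/3)\Ex[(f^1)^2]\le\Ex[f^2].
\end{equation}

For larger $E'$ we use induction. Pick $e\in E'$, and apply the construction
above to $Y_e$ for each fixed value of the remaining maps $Y_{-e}$. This gives
non-negative functions with
\[
\Ex\bigl[f\bigm|Y_e(a_e)=t_e,\ Y_{-e}\bigr]
=f^0_{a_e,t_e}(Y_{-e})+f^1_{a_e,t_e}(Y_{-e}).
\]
Decompose each function on the right by the induction hypothesis. The functions
$f^0_{a_e,t_e}$ and $f^0_{a_e,\bar t_e}$ are equal, and we use the same
decomposition for both. For $J\subseteq E'\setminus\{e\}$ set
\[
f_J(a,t)=(f^0_{a_e,t_e})_J(a_{-e},t_{-e}),\qquad
f_{J\cup\{e\}}(a,t)=(f^1_{a_e,t_e})_J(a_{-e},t_{-e}).
\]
These functions sum to $f^\downarrow$ and ignore the required coordinates. By
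the induction hypothesis,
\[
\sum_{J\subseteq E'}(\Delta/3)^{|J|}\Ex[f_J^2]
\le\Ex_{Y_{-e}}\ \Ex_{a_e,t_e}
\Bigl[f^0_{a_e,t_e}(Y_{-e})^2+(\Delta/3)f^1_{a_e,t_e}(Y_{-e})^2\Bigr].
\]
The right side is at most $\Ex[f^2]$, by \eqref{eq:onestep} applied for each
$Y_{-e}$.
\end{proof}

\subsection{The Pseudo-Measure Is Almost Non-Negative}\label{sec:nonneg}

Lemma~\ref{lem:decomp} is useful only for functions of small norm, whereas the
set of keys in Theorem~\ref{thm:nonneg} may have density as low as $2^{-7s}$.
The addresses $x$ close this gap. Once they are fixed, only a small part of the
key is still relevant, and that part is typically close to uniform.

\begin{lemma}\label{lem:keys}
Assume \eqref{eq:budget}. Every set $\mathcal Y$ of keys of density at least
$2^{-7s}$ supports a distribution $P$ for which the function
\[
\omega(x,a,t)=|\Gamma|^{|E|}\Pr_{y\sim P}\bigl[y(x,a)=t\bigr]
\]
can be written as $\sum_{J\subseteq E}\omega_J$, where $\omega_J\ge0$ ignores
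every $e\notin J$ and
\[
\sum_{|J|>d}\Ex[\omega_J]\le2^{5N}\Delta^{-d/10}.
\]
\end{lemma}

\begin{proof}
\emph{The distribution.}
We use the bit-fixing argument of~\cite{GLMWZ16,CDGS18}. View keys as bit
strings and let $\gamma=1/((r+1)\Delta)$. Choose a set $I$ of positions and
$\beta\in\bits^I$ that maximize
\[
2^{(1-\gamma)|I|}\Pr_{y\in\mathcal Y}[y_I=\beta].
\]
The maximum is at least $1$, by the choice $I=\emptyset$, and at most
$2^{7s-\gamma|I|}$. So \eqref{eq:budget} gives
\begin{equation}\label{eq:I}
|I|\le7s/\gamma\le N\Delta^{r-1}.
\end{equation}
Let $P$ be uniform on $\{y\in\mathcal Y:y_I=\beta\}$. By maximality, for every
$I'$ disjoint from $I$ and every $\beta'$,
\begin{equation}\label{eq:dense}
\Pr_{y\sim P}[y_{I'}=\beta']\le2^{-(1-\gamma)|I'|}.
\end{equation}

\emph{Few edges meet fixed positions.}
Given $x$, the \emph{row} of an edge $e$ is the set of the $(r+1)\Delta$
positions that hold the bits $y_{e,j}(i,\win_{e,j}(x))$, for $i\in[\Delta]$ and
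$0\le j\le r$. Let $B(x)$ be the set of edges whose row meets $I$. Each position
in a table of $e$ lies in the row of $e$ with probability $\Delta^{-r}$. By
\eqref{eq:I},
\[
\sum_{e\in E}\Pr_x[e\in B(x)]\le N/\Delta.
\]
The event $e\in B(x)$ depends only on the addresses of the endpoints of $e$.
These events are therefore independent along a matching. Each edge meets at most
four others, so any set of more than $d/2$ edges contains a matching of size
$k=\lceil d/10\rceil$. Summing over such matchings,
\begin{equation}\label{eq:marked}
\Pr_x\bigl[|B(x)|>d/2\bigr]\le\frac{(N/\Delta)^k}{k!}\le3^N\Delta^{-d/10}.
\end{equation}
For these $x$ we put all of $\omega$ into $\omega_E$. Since
$\Ex_{a,t}[\omega(x,a,t)]=1$, their contribution to
$\sum_{|J|>d}\Ex[\omega_J]$ is bounded by \eqref{eq:marked}.

\emph{The remaining addresses.}
Fix $x$ such that $B=B(x)$ has at most $d/2$ edges. The bits in the row of $e$
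form a map $Y_e\colon[\Delta]\to\Gamma$, and $y(x,a)=(Y_e(a_e))_{e\in E}$. Under
$P$, the density of $Y$ with respect to the uniform distribution is a product
$\varphi\psi$. Here $\varphi$ is the density of the positions in $I$, which are
constant under $P$. It has mean $1$ and depends only on $Y_B$. The factor $\psi$
is the density of the other positions. There are at most $|E|/\gamma$ of these,
so $\psi\le2^{|E|}$ by \eqref{eq:dense}. We have
$\omega(x,\cdot,\cdot)=(\varphi\psi)^\downarrow$.

Now fix $(a_B,t_B)$ as well. With $Y$ uniform, define
\[
f(Y_{E\setminus B})=\Ex\bigl[\varphi\psi\bigm|Y_{E\setminus B},\
Y_e(a_e)=t_e\text{ for all }e\in B\bigr].
\]
Then $f^\downarrow$ is $\omega$, viewed as a function of the coordinates outside
$B$, and $0\le f\le2^{|E|}\varphi^\downarrow(a_B,t_B)$. Apply
Lemma~\ref{lem:decomp} with $E'=E\setminus B$. Set $\omega_{B\cup J}=f_J$ for
$J\subseteq E'$, and let the pieces indexed by sets not containing $B$ be zero.
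If $|B\cup J|>d$, then $|J|>d/2$, and so
\[
\Ex[f_J]\le\Ex[f_J^2]^{1/2}
\le(3/\Delta)^{d/4}\,2^{|E|}\,\varphi^\downarrow(a_B,t_B).
\]
Sum over the at most $2^{|E|}$ sets $J$ and average over $(a_B,t_B)$. As
$\varphi^\downarrow$ has mean $1$, the result is at most
$4^{|E|}(3/\Delta)^{d/4}\le16^N\Delta^{-d/4}$. Together with \eqref{eq:marked}
this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonneg}]
Suppose that $\mathcal Y=\{y:\mu_y(g)<-\eta\}$ has density at least $2^{-7s}$.
Take $P$ and the functions $\omega_J$ from Lemma~\ref{lem:keys}. Since
$y(x,a)\oplus z=t$ is equivalent to $y(x,a)=t\oplus z$, averaging \eqref{eq:mu}
gives
\[
\Ex_{y\sim P}[\mu_y(g)]
=\sum_{J\subseteq E}\ \Ex_{x,a,t}\Bigl[g(x,a,t)\,
\Ex_z\bigl[p(z)\,\omega_J(x,a,t\oplus z)\bigr]\Bigr].
\]
For fixed $(x,a,t)$, the function $z\mapsto\omega_J(x,a,t\oplus z)$ is
non-negative and depends only on $z_J$. By Lemma~\ref{lem:tseitin}(2), the terms
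with $|J|\le d$ are non-negative. Every other term is at least
$-2\cdot2^N\Ex[\omega_J]$. Hence
\[
\Ex_{y\sim P}[\mu_y(g)]\ge-2^{6N+1}\Delta^{-d/10}\ge-\eta.
\]
This is a contradiction, because $P$ is supported on $\mathcal Y$.
\end{proof}

\section{Length Upper Bounds on Tree-Like Semantic Refutations}\label{sec:upper}

In this section every inferred line is a CNF formula, which rules out its
satisfying assignments. The empty formula is the constant $1$. There are at most
$(4n+1)^M$ CNF formulas with at most $M$ literals and no empty clause. We may
therefore let $\calF$ consist of these formulas for
\begin{equation}\label{eq:M}
M=\lfloor s/\log(4n+1)\rfloor.
\end{equation}
In boundary cases we use \emph{brute force} instead. Here $\calF$ consists of
the $2^n-1$ conjunctions that fix the first $i$ variables for some $i<n$. The
complete binary tree, with an axiom at each leaf, is a refutation of length less
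than $2^{n+1}$.

The next lemma uses the sparsification algorithm of Impagliazzo, Paturi and
Zane~\cite{IPZ01}; see also~\cite{CIP06}. We give the analysis because we need
the exponent $k-1$ and a bound on the intermediate formulas.

\begin{lemma}\label{lem:sparse}
Let $k\ge2$ and let $\alpha\ge4k$ be a multiple of $2k$. Let $A$ be an
unsatisfiable $n$-variate CNF formula whose clauses of width more than $k$
contain $W$ literals in total, and put $M_0=W+16kn\alpha^{k-1}$. Then $A$ has a
tree-like refutation of length $O(M_0)\cdot\alpha^{O(k^3n/\alpha)}$ whose
inferred lines are CNF formulas with at most $M_0$ literals.
\end{lemma}

\begin{proof}
If $A$ contains the empty clause, we infer $1$ from it in one step. Assume that
it does not. Let $A_0$ be the set of its clauses of width at most $k$, and put
$\theta_j=\alpha^j/(2k)$ for $j\ge1$.

\emph{The tree.}
Each node is labelled by a set $Q$ of clauses, with $Q=\emptyset$ at the root.
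Let $H(Q)$ be the set of inclusion-minimal members of $A_0\cup Q$. Call a pair
$(S,w)$ with $1\le|S|<w\le k$ \emph{heavy} if at least $\theta_{w-|S|}$ clauses
of width $w$ in $H(Q)$ contain $S$. A node without heavy pairs is a leaf. At any
other node, take a heavy pair with $w$ minimal and, subject to this, $|S|$
maximal. Select exactly $\theta_{w-|S|}$ clauses $C_i$ that witness heaviness.
The \emph{core child} adds $S$ to $Q$, and the \emph{petal child} adds all the
clauses $C_i\setminus S$.

The clauses added in one step have equal width and are proper subsets of members
of $H(Q)$. So they are new, and they enter $H$. A clause leaves $H$ only when
one of its proper subsets is added, and it never returns.

\emph{Counting the added clauses.}
We claim that at every node, for every clause $T$ with $1\le|T|<j$,
\begin{equation}\label{eq:degree}
\bigl|\{C\in Q\cap H(Q):|C|=j,\ T\subseteq C\}\bigr|
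\le2\theta_{j-|T|}=\alpha^{j-|T|}/k.
\end{equation}
Consider the last step above the node that added clauses of width $j$; if there
is none, the set is empty. Let $(S,w)$ be the pair used in that step. Since
$j<w$, the pair $(T,j)$ was not heavy, so fewer than $\theta_{j-|T|}$ such
clauses were present before. A core step adds one clause. If a petal step adds a
clause containing $T$, then $T$ is disjoint from $S$ and $|S\cup T|<w$. The pair
$(S\cup T,w)$ was not heavy, so fewer than $\theta_{j-|T|}$ of the added clauses
contain $T$. This proves \eqref{eq:degree}.

Let $q_j$ be the number of clauses of width $j$ in $Q$, for $1\le j<k$. At most
$2n\alpha^{j-1}$ of them are in $H(Q)$. This is clear for $j=1$, and otherwise
follows from \eqref{eq:degree} with $|T|=1$. Each of the others was removed from
$H$ by the addition of a clause of some width $i<j$. By \eqref{eq:degree}, one
such clause removes at most $\alpha^{j-i}/k$ of them. Thus
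\[
\frac{q_j}{\alpha^{j-1}}\le2n+\frac1k\sum_{i<j}\frac{q_i}{\alpha^{i-1}},
\qquad\text{and so}\qquad
q_j\le2n\Bigl(1+\frac1k\Bigr)^{j-1}\alpha^{j-1}\le6n\alpha^{j-1}.
\]
It follows that $|Q|$, and hence the depth of the tree, is at most
$R=12n\alpha^{k-2}$. The number of petal steps on a path is at most
$\sum_jq_j/\theta_j\le u$, where $u=12k^2n/\alpha$. For $0<\delta\le1$ we have
\begin{equation}\label{eq:binom}
\sum_{i\le u}\binom Ri\le\delta^{-u}(1+\delta)^R.
\end{equation}
With $\delta=\alpha^{1-k}$ this shows that the tree has
$\alpha^{O(k^3n/\alpha)}$ leaves.

\emph{The refutation.}
We derive the conjunction $Q$ at every node, starting from the leaves. At a leaf
no pair is heavy, so $|H(Q)|\le\sum_{j\le k}2n\alpha^{j-1}\le4n\alpha^{k-1}$.
Let $A'$ consist of $H(Q)\cap A$ and the clauses of $A$ of width more than $k$.
Then $Q\wedge A'$ implies $A$. It is therefore identically zero, and can be
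inferred from any axiom. At an internal node let $A'=\{C_i\}_i\cap A$. An
assignment that satisfies $Q\wedge A'$ satisfies every $C_i$, and hence
satisfies $S$ or all the clauses $C_i\setminus S$. So $Q\wedge A'$ can be
inferred from the lines of the two children.

In both cases we then delete the clauses of $A'$ one at a time, by inferences of
the form $f\le(f\wedge C)+\bar C$. Each node takes $O(M_0)$ lines, and each line
has at most $W+k(R+4n\alpha^{k-1})\le M_0$ literals. The line at the root is the
constant $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(2)]
Let $\alpha\ge0$ be the largest multiple of $2\ell$ with
$16\ell n\alpha^{\ell-1}\le M$. If $\alpha<4\ell$, then $s=O(n\log n)$ and
$\Lambda=\Omega(n/\sqrt{\log n})$, so brute force suffices. Otherwise
$n/\alpha=O(\Lambda\sqrt{\log n})$ and $\alpha\le n$. Apply
Lemma~\ref{lem:sparse} with $k=\ell$ and $W=0$.
\end{proof}

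\begin{proof}[Proof of Theorem~\ref{thm:size}(2)]
Write $K=m/s$, $D=m/n$ and $\lambda=\log m$. If $\tau>1/10$, brute force
suffices. So assume that $D\ge K^{10}\ge\lambda^{30}$. By \eqref{eq:M} we have
$M\ge m/K^2\ge nD^{4/5}$. Set
\[
k=\Bigl\lfloor\frac{\log D}{12\log\lambda}\Bigr\rfloor\ge2
\qquad\text{and}\qquad
\alpha=2k\lceil\lambda^5\rceil\le\lambda^6.
\]
Then $16k\alpha^{k-1}\le\alpha^k\le\sqrt D$. Since $k\le\lambda$ and
$\tau\ge1/\lambda$, we also have $\alpha^{O(k^3n/\alpha)}=2^{O(\tau n)}$.

We first remove most wide clauses by greedy branching, as in~\cite{CEI96}. For a
partial assignment $\rho$, call a clause of the restricted formula $A|_\rho$
\emph{wide} if it has more than $k$ literals. Let $W$ be the total width of the
wide clauses. This quantity never increases when $\rho$ is extended. We stop
when $W\le M/2$. Otherwise, by Cauchy--Schwarz,
\[
\sum_{C\text{ wide}}|C|^2\ge W\max\{k,W/m\}.
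\]
So some literal lies in wide clauses of total width at least
$W\max\{k,W/m\}/(2n)$. We branch on it. Call the branch that makes the literal
true \emph{good}; it reduces $W$ by at least this amount.

A good step increases $m/W$ by at least $1/(2n)$. After $\lceil2n/k\rceil$ good
steps we therefore have $W\le mk$. A good step also multiplies $W$ by at most
$1-k/(2n)$, and $2mk/M\le K^3$. Hence every path has at most
\[
u=O\Bigl(\frac nk\log K\Bigr)=O(\tau n\log\lambda)
\]
good steps, and at most $n$ steps in all. By \eqref{eq:binom} with $R=n$ and
$\delta=1/k$, the number of leaves is at most
$k^u\exp(n/k)=2^{O(\tau n\log^2\lambda)}$.

At a leaf $\rho$, refute $A|_\rho$ by Lemma~\ref{lem:sparse}. Conjoin the
literals of $\rho$ to every inferred line, and replace each axiom by the clause
of $A$ from which it came. All inferences remain valid, and the last line
becomes the conjunction $\rho$. This derivation has length
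$O(M)\cdot2^{O(\tau n)}$, and its lines have at most $n+M/2+n\sqrt D\le M$
literals. Finally, infer each internal node of the branching tree from its two
children. The total length is $s\cdot2^{O(\tau n\log^2\lambda)}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

For tree-like semantic proofs, the dependence of the worst-case length on the
number of available lines is now known up to lower-order factors in the
exponent. Within this precision, no set of lines does better in the worst case
than CNF formulas of the same description length. We leave three questions open.

The most important one, asked in~\cite{dREGR26}, is whether superpolynomial
lower bounds hold for \emph{dag-like} $\sem(\calF)$ with arbitrary $\calF$. Our
argument does not show this. In a dag, the error $\eta$ of an inference is
counted once for every path from it to the last line. We thus bound only the
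number of such paths.

Second, the exponents in Theorem~\ref{thm:size} differ by a factor
$(\log\log m)^2$, and those in Theorem~\ref{thm:width} by a polylogarithmic
factor. Can the first upper bound be improved to
$\operatorname{poly}(m)\cdot2^{O(\tau n)}$?

Third, our formulas are designed for the purpose, and we do not improve the
bounds of~\cite{dREGR26} for the clique formulas themselves. Do random $k$-CNF
formulas also attain the trade-off of Theorem~\ref{thm:size}?

\end{document}
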